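\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{\mathbb N}
\newcommand{\asdim}{\operatorname{asdim}_B}
\newcommand{\Cay}{\operatorname{Cay}}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary actions without geodesic coding]{Hyperfiniteness and Borel
asymptotic dimension of boundary actions without geodesic coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the action of a hyperbolic group on its
Gromov boundary is hyperfinite (Marquis--Sabok) and has finite Borel
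asymptotic dimension (Naryshkin--Vaccaro). No geodesic rays are selected and
no symbolic coding is used: we iterate one map of the boundary, which is a
group translation on each of finitely many Borel pieces. The argument also
improves the bound of Naryshkin and Vaccaro on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Countable groups and their Borel actions account for all countable Borel
equivalence relations \cite{FM}, and a recurring task in descriptive set theory
is to recognize the actions whose orbit equivalence relation is hyperfinite.
For amenable groups this task goes back to a question of Weiss \cite{Weiss}.
Much of the recent progress on it relies on the \emph{Borel asymptotic
dimension} of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}, whose
finiteness is a quantitative strengthening of hyperfiniteness.

Among actions of non-amenable groups, the best studied examples live on
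boundaries. The case of free groups follows from the work of Dougherty, Jackson
and Kechris on tail equivalence \cite{DJK}, and that of cubulated hyperbolic
groups is due to Huang, Sabok and Shinko \cite{HSS}. Marquis and Sabok then
removed the cubulation hypothesis. For other classes of boundary actions see
\cite{PS,Oya,Kar,KM}.

\begin{theoremi}[{\cite[Theorem A]{MS}}]\label{theorem:HF}
For every finitely generated hyperbolic group $G$, the orbit equivalence
relation of $G\curvearrowright\partial G$ is hyperfinite.
\end{theoremi}

Naryshkin and Vaccaro found a much shorter proof, the simplest one known to us,
and strengthened the conclusion.

\begin{theoremi}[\cite{NV}]\label{theorem:asdim}
For every finitely generated hyperbolic group $G$, the Borel asymptotic
dimension of $G\curvearrowright\partial G$ is finite.
\end{theoremi}

Their proof codes each boundary point by the lexicographically least geodesic
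ray converging to it. They show that this coding is Borel by passing through a
hyperspace of compact sets. They then count the tails of the codes along an
orbit, using a quantitative synchronous fellow-travelling lemma and a
substitution property of least rays. Finally they import two theorems about the
one-sided shift, from \cite{DJK} and \cite{CJMST}.

In this note we prove both theorems without any of these ingredients. Suppose
that the Cayley graph is $\delta$-hyperbolic, with $\delta$ an integer. To
travel towards $\eta\in\partial G$, follow \emph{any} geodesic ray to $\eta$
for $4\delta+1$ steps, forget that ray, and start again. The resulting path
need not be a geodesic, but one slim quadrilateral shows that it is attracted
by every ray converging to $\eta$. Hence all such paths that start near the
identity stop in a common ball of radius $6\delta$. Since each leg involves
only a finite choice, the procedure defines a Borel map
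$f\colon\partial G\to\partial G$, and forward orbits of $f$ merge as soon as
they meet. A greedy choice of markers along these orbits completes the proof.
If $M_t$ is the size of a ball of radius $t$ in $G$, the bound that we obtain
on the dimension is $2M_{6\delta}-1$, which is at most the bound
$2M_{5\delta}^2-1$ of \cite{NV}. Besides the definition of $\partial G$, we
use only two standard facts, recalled at the start of \S\ref{S.main}.

Several ideas are borrowed. The plan of comparing the action with a single map,
up to finite index, is that of \cite{NV}. The map $f$ is in the spirit of the
boundary maps of Bowen and Series \cite{BS} and of Sullivan's expansion
argument \cite{Sul}, and pushing points along geodesics to bound asymptotic
dimension is familiar from \cite{Roe}. Lemma~\ref{lemma:markers} is a form of
\cite[Lemma 8.3]{CJMST}. We prove it by the quasi-kernel argument of Chv\'atal
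and Lov\'asz \cite{CL}, whose Borel version is due to Wang
\cite[Theorem 3.1]{Wang}. That finite Borel asymptotic dimension implies
hyperfiniteness is \cite[Theorem 1.7]{CJMST}, and we include a short argument
for the case at hand. What is new is the use of $f$ in place of the coding,
which is the content of Proposition~\ref{prop:funnel}.

All the geometry is contained in \S\ref{S.pre}. The map $f$ is introduced in
\S\ref{S.Borel}, and Theorems~\ref{theorem:HF} and~\ref{theorem:asdim} are
deduced in \S\ref{S.main}.

\section{Preliminaries on geodesic rays}\label{S.pre}

Our reference for hyperbolic groups is \cite[Chapter III.H]{BH}. Throughout,
$G$ is a group with identity $e$ and finite symmetric generating set $S$, and
$d$ is the left-invariant path metric of $\Cay(G,S)$. Balls are closed,
$M_t=|B_d(e,t)|$, and geodesics are regarded as sequences of vertices. We assume
that $\Cay(G,S)$ is \emph{$\delta$-hyperbolic}: every vertex on a side of a
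geodesic triangle is within $\delta$ of one of the two remaining sides. As
distances are integers, we can replace $\delta$ by its integer part, so from now
on $\delta\in\Nb=\{0,1,2,\dots\}$. Drawing a diagonal shows that every vertex
on a side of a geodesic quadrilateral is within $2\delta$ of one of the three
remaining sides.

A \emph{ray} is an isometric embedding $\Gamma\colon\Nb\to G$, which we often
identify with its image. The \emph{Gromov boundary} $\partial G$ consists of the
rays modulo finite Hausdorff distance, and $\Gamma$ is a ray \emph{from}
$\Gamma(0)$ \emph{to} its class. The rays from $e$ form a compact subset of
$G^\Nb$, and the map sending each of them to its class is a continuous
surjection onto the compact metrizable space $\partial G$. Left translation of
rays gives an action of $G$ on $\partial G$ by homeomorphisms.

Set
\[
L=4\delta+1.
\]

\begin{lemma}\label{lemma:attract}
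If $\Lambda$ and $\Gamma$ are rays to the same point of $\partial G$, then
\[
d(\Lambda(L),\Gamma)\le\max\{2\delta,\ d(\Lambda(0),\Gamma)-1\}.
\]
\end{lemma}

\begin{proof}
Put $x=\Lambda(0)$ and $x'=\Lambda(L)$, and let $y$ be a vertex of $\Gamma$
closest to $x$. Let $C$ be the Hausdorff distance between the two rays. Take
$n>L+C+2\delta$ and $z\in\Gamma$ with $d(\Lambda(n),z)\le C$. Form a geodesic
quadrilateral with corners $x,\Lambda(n),z,y$, whose sides $[x,\Lambda(n)]$ and
$[z,y]$ run along $\Lambda$ and $\Gamma$. Then $x'$ is within $2\delta$ of a
vertex $v$ on $[\Lambda(n),z]$, on $[z,y]$ or on $[y,x]$.

The first case would give $d(x',v)\ge n-L-C>2\delta$, so it does not occur. In
the second case $d(x',\Gamma)\le2\delta$. In the third case
$d(x,v)\ge L-2\delta=2\delta+1$, and therefore
\[
d(x',y)\le2\delta+d(x,y)-d(x,v)\le d(x,\Gamma)-1.\qedhere
\]
\end{proof}

Given $\eta\in\partial G$, call a sequence $(x_n)_{n\in\Nb}$ in $G$ an
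\emph{$\eta$-chain} if for every $n$ there is a ray $\Lambda$ from $x_n$ to
$\eta$ with $\Lambda(L)=x_{n+1}$. By Lemma~\ref{lemma:attract} and induction,
every $\eta$-chain satisfies
\begin{equation}\label{eq:attract}
d(x_n,\Gamma)\le\max\{2\delta,\ d(x_0,\Gamma)-n\}
\quad\text{for every ray $\Gamma$ to $\eta$.}
\end{equation}

\begin{lemma}\label{lemma:ball}
For every $r\in\Nb$ there is $K\in\Nb$ with the following property. For each
$\eta\in\partial G$ there is $z\in G$ such that every $\eta$-chain starting in
$B_d(e,r)$ has $x_n\in B_d(z,6\delta)$ for some $n\le K$.
\end{lemma}

\begin{proof}
Let $T=r+rL+2\delta+1$ and $K=r+T$. Fix a ray $\Gamma$ from $e$ to $\eta$, let
$\Gamma^+$ be its subray starting at $\Gamma(T)$, and put
$z=\Gamma(T+4\delta)$.

Let $(x_n)$ be an $\eta$-chain with $d(e,x_0)\le r$, so that
$d(x_0,\Gamma^+)\le K$. By \eqref{eq:attract} applied to $\Gamma^+$, there is a
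least $n$ such that $d(x_n,\Gamma(j))\le2\delta$ for some $j\ge T$, and
$n\le K$. Moreover $n>r$, because
\[
r+nL\ge d(e,x_n)\ge T-2\delta>r+rL.
\]
Hence \eqref{eq:attract} applied to $\Gamma$ gives an $i$ with
$d(x_{n-1},\Gamma(i))\le2\delta$, and $i<T$ by the minimality of $n$. Now
$j-i\le2\delta+L+2\delta=8\delta+1$. Thus $T\le j\le T+8\delta$, and
$d(x_n,z)\le2\delta+4\delta$.
\end{proof}

\section{A Borel Map on the Boundary}\label{S.Borel}

We equip $\partial G$ with the extended metric of its Schreier graph,
\[
\rho(\eta,\zeta)=\min\{d(e,g)\mid g\in G,\ g\eta=\zeta\},
\]
where $\min\emptyset=\infty$. Its balls are the finite sets
$B_\rho(\eta,r)=\{x^{-1}\eta\mid x\in B_d(e,r)\}$.

For $g\in G$ with $d(e,g)=L$, consider the shadow
\[
O_g=\{\eta\in\partial G\mid\Gamma(L)=g\text{ for some ray $\Gamma$ from $e$ to
$\eta$}\}.
\]
It is the continuous image of a compact set of rays, so it is closed. These
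finitely many sets cover $\partial G$.

\begin{definition}\label{def:f}
List the elements $g\in G$ with $d(e,g)=L$ in any order, and let $a(\eta)$ be
the first one with $\eta\in O_g$. Define
\[
f\colon\partial G\to\partial G,\qquad f(\eta)=a(\eta)^{-1}\eta.
\]
\end{definition}

The map $f$ is Borel since the shadows are closed, and
$\rho(\eta,f(\eta))\le L$ for all $\eta$.

\begin{proposition}\label{prop:funnel}
For every $r\in\Nb$ there is $K\in\Nb$ with the following property. For each
$\eta\in\partial G$ there is a set $W\subseteq\partial G$ with
$|W|\le M_{6\delta}$ such that every $\zeta\in B_\rho(\eta,r)$ has
$f^n(\zeta)\in W$ for some $n\le K$.
\end{proposition}

\begin{proof}
Take $K$ and $z$ from Lemma~\ref{lemma:ball}, and let
$W=\{x^{-1}\eta\mid x\in B_d(z,6\delta)\}$. Write $\zeta=x_0^{-1}\eta$ with
$x_0\in B_d(e,r)$, and put $x_{n+1}=x_n\,a(x_n^{-1}\eta)$. By induction,
$f^n(\zeta)=x_n^{-1}\eta$. Some ray from $e$ to $x_n^{-1}\eta$ is at
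$a(x_n^{-1}\eta)$ at time $L$, and its translate by $x_n$ is a ray from $x_n$
to $\eta$ which is at $x_{n+1}$ at time $L$. So $(x_n)$ is an $\eta$-chain, and
Lemma~\ref{lemma:ball} applies.
\end{proof}

\section{Borel Asymptotic Dimension and Hyperfiniteness}\label{S.main}

A Borel equivalence relation is \emph{hyperfinite} when it is an increasing
union of Borel equivalence relations with finite classes. Following
\cite[Definition 3.2]{CJMST}, we write
$\asdim(G\curvearrowright\partial G)\le m$ if for each $r>0$ some Borel
equivalence relation on $\partial G$ has classes of uniformly bounded
$\rho$-diameter, and each $\rho$-ball of radius $r$ meets at most $m+1$ of
them. We shall use two standard facts about standard Borel spaces.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:color} The vertex set of a Borel graph of bounded degree is a
union of finitely many independent Borel sets \cite[Proposition 4.6]{KST}.
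\item\label{F:index} If $F\subseteq E$ are countable Borel equivalence
relations, $F$ is hyperfinite, and each $E$-class contains finitely many
$F$-classes, then $E$ is hyperfinite \cite[Proposition 1.3(vii)]{JKL}.
\end{enumerate}

Theorems~\ref{theorem:HF} and~\ref{theorem:asdim} are the two parts of the next
statement.

\begin{theorem}\label{thm:main}
Suppose that $\Cay(G,S)$ is $\delta$-hyperbolic, where $\delta\in\Nb$. Then:
\begin{enumerate}[label=(\arabic*)]
\item\label{item:HF} the orbit equivalence relation of
$G\curvearrowright\partial G$ is hyperfinite;
\item\label{item:asdim}
$\asdim(G\curvearrowright\partial G)\le2M_{6\delta}-1$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 4.2]{NV}, including its bound. Indeed, if
$\delta'>0$ is any real hyperbolicity constant and
$\delta=\lfloor\delta'\rfloor$, then
$M_{6\delta}\le M_{3\delta}^2\le M_{5\delta'}^2$.

For a free group with its standard generators we have $\delta=0$ and $L=1$. The
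map $f$ is then the shift on infinite reduced words, and the set $W$ of
Proposition~\ref{prop:funnel} is a single point. So in general each $\rho$-ball
flows into at most $M_{6\delta}$ forward orbits of $f$, where for a free group it
flows into one. It remains to cut forward orbits into bounded pieces, and this
step does not use hyperbolicity.

\begin{lemma}\label{lemma:markers}
For every $K\in\Nb$ there is a Borel map $h\colon\partial G\to\partial G$ such
that, for all $\eta$, we have
$h(\eta)\in\{\eta,f(\eta),\dots,f^{2K}(\eta)\}$ and $h$ takes at most two
values on $I(\eta)=\{\eta,f(\eta),\dots,f^K(\eta)\}$.
\end{lemma}

\begin{proof}
Draw an arrow from each $\eta$ to every other point of $I(\eta)$, and call a
set \emph{independent} if no arrow joins two of its points. Arrows join points
at $\rho$-distance at most $KL$, so by \ref{F:color} the space $\partial G$ is a
union of finitely many independent Borel sets.

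We show by induction on $k$ that a union $Y$ of $k$ independent Borel sets
contains an independent Borel set $Q$ which can be reached from each point of
$Y$ by following at most two arrows. For $k=0$ take $Q=\emptyset$. Otherwise let
$C$ be one of the $k$ sets, and apply the inductive hypothesis to the Borel set
$Y'$ of points of $Y\setminus C$ with no arrow into $C$. This gives
$Q'\subseteq Y'$, and we put
\[
Q=Q'\cup\{\eta\in C\mid\text{there is no arrow from $\eta$ into }Q'\}.
\]
This set is Borel and independent. It is reached from $C$ with at most one
arrow, hence from $Y\setminus Y'$ with at most two, and from $Y'$ with at most
two by the choice of $Q'$.

Take such a $Q$ for $Y=\partial G$, and let $h(\eta)$ be the first term of
$\eta,f(\eta),f^2(\eta),\dots$ lying in $Q$. It appears within $2K$ steps. For
$i\le K$, the point $h(f^i(\eta))$ either lies in $I(\eta)\cap Q$ or equals
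$h(f^K(\eta))$. Any two distinct points of $I(\eta)$ are joined by an arrow, so
$|I(\eta)\cap Q|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $r\in\Nb$, take $K$ from Proposition~\ref{prop:funnel} and $h$ from
Lemma~\ref{lemma:markers}, and set $p_r=h\circ f^K$. This Borel map moves points
by at most $3KL$. Given $\eta$, let $W$ be as in
Proposition~\ref{prop:funnel}. Then $f^K$ maps $B_\rho(\eta,r)$ into
$\bigcup_{w\in W}I(w)$, and therefore
\begin{equation}\label{eq:collapse}
|p_r(B_\rho(\eta,r))|\le2M_{6\delta}\quad\text{for all }\eta\in\partial G.
\end{equation}
The fibers of $p_r$ have diameter at most $6KL$ and are the classes of a Borel
equivalence relation, so \eqref{eq:collapse} proves \ref{item:asdim}.

For \ref{item:HF}, define Borel maps $q_n$ recursively by
\[
q_0=\mathrm{id},\qquad q_{n+1}=p_{n+D_n}\circ q_n,\qquad\text{where }
D_n=\sup_\eta\rho(\eta,q_n(\eta)).
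\]
Each $D_n$ is finite, since each $p_r$ moves points a bounded distance. The
relations $F_n=\{(\eta,\zeta)\mid q_n(\eta)=q_n(\zeta)\}$ are thus Borel,
increasing, and have finite classes contained in orbits. Their union $F$ is a
hyperfinite subrelation of the orbit equivalence relation. Since $q_n$ maps
$B_\rho(\eta,n)$ into $B_\rho(\eta,n+D_n)$, by \eqref{eq:collapse} the ball
$B_\rho(\eta,n)$ meets at most $2M_{6\delta}$ classes of $F_{n+1}$, and hence
of $F$. These balls increase to the orbit of $\eta$, which therefore contains at
most $2M_{6\delta}$ classes of $F$. Now \ref{F:index} gives \ref{item:HF}.
\end{proof}

\begin{remark}
A reader who wants only Theorem~\ref{theorem:HF}, and who is willing to quote
\cite{DJK} as in \cite{NV}, can stop after \S\ref{S.Borel}. The relation
``$f^m(\eta)=f^n(\zeta)$ for some $m,n$'' is hyperfinite for every
countable-to-one Borel map $f$ \cite[Corollary 8.2]{DJK}. For our $f$,
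Proposition~\ref{prop:funnel} shows that each orbit is a union of at most
$M_{6\delta}$ of its classes, so \ref{F:index} applies.
\end{remark}

\end{document}
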